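\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb,enumerate}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\SL{\mathrm{SL}_2(\R)}
\def\SO{\mathrm{SO}_2(\R)}
\def\dist{\mathrm{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{ThmOne}{Theorem 1}
\newtheorem*{ThmTwo}{Theorem 2}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Ergodic coverings of the regular n-gon\\ with non-abelian deck group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We attach to every covering $T$ of the thrice punctured sphere a translation covering of the regular $n$-gon surface. The Veech groups of all these coverings contain one fixed lattice. If $T$ is normal over a finite covering, the straight line flow is ergodic in almost every direction exactly when every bounded harmonic function on $T$ is constant. Hence every finitely generated group of subexponential growth, and every polycyclic group, is the deck group of a periodic translation surface that is ergodic in almost every direction.
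\end{abstract}

\section{Introduction}

On a compact translation surface the straight line flow is ergodic in almost every direction (see \cite{KMS86}). On a normal covering with infinite deck group $G$ this often fails. If $G$ is not amenable, then no direction is ergodic (see \cite{Zim78}). Even for $G=\Z$ there are large classes of coverings on which almost no direction is ergodic (see \cite{FU14}). This leads to the following problem. \emph{Which groups are deck groups of coverings that are ergodic in almost every direction? In particular, is there such a group that is not virtually abelian?}

Finster \cite{Fin10} cuts the regular $n$-gon surface $X_n$ along two edges and reglues copies of it by two involutions. The Veech group of the result is a lattice that does not depend on the number of copies. We keep her two slits and allow an arbitrary group $G=\langle\sigma_1,\sigma_2\rangle$. Across one half of the $i$th slit we glue by $\sigma_i$, and across the other half by $\sigma_i^{-1}$. Call this surface $Y_G$. It is the pull back of a covering of
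$$C=\PP^1\setminus\{0,1,\infty\}.$$
More generally, every connected covering $T$ of $C$ has a pull back $Y(T)$. The base surface $X$ may be $X_n$, the square torus, or any hyperelliptic surface with lattice Veech group.

\begin{ThmOne}
There is a lattice $\Lambda\subset\SL$ such that, for every connected covering $T$ of $C$, the surface $Y(T)$ is connected and its Veech group is a lattice containing $\Lambda$.
\end{ThmOne}

A Riemann surface is called \textit{Liouville} if every bounded harmonic function on it is constant. Our main result says that this property decides ergodicity.

\begin{ThmTwo}
Let $B$ be a finite covering of $C$ and let $T\to B$ be a connected normal covering with deck group $G$, so that $Y(T)\to Y(B)$ is normal with deck group $G$.
\begin{enumerate}[a)]
\item If $T$ is Liouville, then the flow on $Y(T)$ is ergodic in almost every direction.
\item If $T$ is not Liouville, then it is non-ergodic in almost every direction.
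\end{enumerate}
\end{ThmTwo}

This answers the second question above, and it answers the first one positively for large classes of groups.

\begin{Cor}
\begin{enumerate}[a)]
\item If $G=\langle\sigma_1,\sigma_2\rangle$ is nilpotent, for instance the Heisenberg group, then $Y_G$ is ergodic in almost every direction.
\item Let $G$ be finitely generated. Suppose that $G$ has subexponential growth, or is polycyclic, or has a nilpotent normal subgroup with quotient $\Z$ or $\Z^2$. Then some finite covering of $X$ has a normal covering with deck group $G$ which has a lattice Veech group and is ergodic in almost every direction.
\end{enumerate}
\end{Cor}

Part b) includes infinite torsion groups such as Grigorchuk's group, and groups of exponential growth such as $(\Z/2)\wr\Z^2$. We do not determine the whole class of groups in the first question. For the amenable group $(\Z/2)\wr\Z^3$ the coverings used in b) are not ergodic (Remark~\ref{rem:lamp}), and we do not know whether others are.

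To our knowledge the deck group is virtually abelian in all earlier examples. Hubert and Weiss \cite{HW13} proved ergodicity in almost every direction for $\Z$-coverings with lattice Veech group and an infinite strip. Further abelian examples are in \cite{HHW13}, \cite{RT12} and \cite{FS18}. Hooper \cite{Hoo15} treats nilpotent deck groups, but in directions renormalised by two fixed multi-twists. Apart from a few exceptional surfaces these directions form a null set. Theorem 2 is an analogue of Kaimanovich's result that the horocycle flow on a hyperbolic surface is ergodic exactly when the surface is Liouville (see \cite{Kai00}).\\

Theorem 1 rests on forgetting all but three marked points of a sphere, a device known from \cite{DDH89} and \cite{EM12}. For Theorem 2 we observe that each point of $Y(T)$ moves holomorphically in $T$ as the flat structure runs through its Teichm\"uller disc. This transfers information from Brownian motion on $T$ to the renormalisation of the flow. We then adapt the entropy criterion for random walks (see \cite{KV83}, and \cite{KKR04} for random environments), using increasing partitions in the manner of \cite{LY85}.

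\section{Basic definitions and preliminaries.}

We fix notation and collect the facts that we cite. General references for translation surfaces are \cite{MT02} and \cite{Vor96}.

A compact translation surface comes with a finite set $\Sigma$ of \textit{singular points}, some of which may have angle $2\pi$. On a covering, all points and punctures above $\Sigma$ count as singular. The straight line flow in a given direction is defined for all times outside a null set, and it preserves area. It is \textit{ergodic} if every bounded measurable invariant function is constant almost everywhere. The \textit{Veech group} consists of the derivatives in $\SL$ of the affine homeomorphisms.

For $A\in\SL$ we obtain $A\cdot X$ by composing the charts of $X$ with $A$. Thus $A\cdot X$ and $X$ have the same points. Put $a_t=\mathrm{diag}(e^t,e^{-t})$, and let $r_\theta$ be the rotation by $\theta$.

The complex structure of $A\cdot X$ depends only on the coset $[A]$ in $\HH=\SO\backslash\SL$. Writing $A$ as $z\mapsto c(z+\kappa\bar z)$, we identify $\HH$ with the disc $|\kappa|<1$, equipped with the metric of curvature $-1$. Then $t\mapsto[a_tA]$ is a geodesic of speed $2$. Its end point corresponds to the direction on $X$ that is vertical on $A\cdot X$. So a statement holds in almost every direction if and only if it holds for the vertical flow on $A\cdot X$ for almost every $A$.\\

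We use the following theorem of Karlsson and Ledrappier \cite{KL07}. \emph{Let $T$ be a complete Riemannian manifold of bounded sectional curvature which is a normal covering of a manifold of finite volume. If $T$ is Liouville, then Brownian motion $b_s$ on $T$ satisfies $\dist(b_0,b_s)/s\to0$ almost surely.}

\begin{lemma}\label{lem:speed}
Let $T$ be a Liouville normal covering of a hyperbolic surface of finite area. Let $\varphi:\HH\to T$ be holomorphic and $A\in\SL$. Then for almost every $\theta$
$$\dist\bigl(\varphi[A],\varphi[a_tr_\theta A]\bigr)=o(t)\qquad(t\to\infty).$$
\end{lemma}

\begin{proof}
By the Schwarz--Pick lemma $\varphi$ is $1$-Lipschitz. Let $w_s$ be Brownian motion on $\HH$, started at $[A]$ and generated by the Laplacian. By conformal invariance $\varphi(w_s)=b_{\tau(s)}$ for a Brownian motion $b$ on $T$, where
$$\tau(s)=\int_0^s\|d\varphi(w_u)\|^2\,du\le s.$$
So the theorem above gives $\dist(\varphi(w_0),\varphi(w_s))=o(s)$ almost surely.

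The path $w_s$ converges to a boundary point, which is uniformly distributed as seen from $[A]$. If $c$ is the unit speed ray from $[A]$ to this point, then $\dist(w_s,c(s))=o(s)$ almost surely (see e.g.\ \cite{Anc90}). Since $\varphi$ is Lipschitz, the claim follows.
\end{proof}

For random variables $U,V$ with finitely many values, the \textit{mutual information} is $\mathcal I(U;V)=H(V)-H(V\mid U)\ge0$, where $H$ is Shannon entropy. By Pinsker's inequality (see \cite{CT06}), the $\ell^1$-distance between their joint law and the product of their laws is at most $\sqrt{2\,\mathcal I(U;V)}$. Hence
\begin{equation}\label{eq:pinsker}
|\mathrm{Cov}(\alpha(U),\beta(V))|\le\sqrt{2\,\mathcal I(U;V)}\qquad\text{whenever }|\alpha|,|\beta|\le1.
\end{equation}

\section{The base surfaces.}

Let $X$ be a compact translation surface with lattice Veech group. Assume that it has an affine involution $\iota$ with derivative $-I$ such that $X/\iota$ is a sphere. The square torus is an example. So are the double-$n$-gon $X_n$ for odd $n\ge5$ and the $n$-gon $X_n$ for even $n\ge8$ (see \cite{Vee89} and \cite{Fin10}).

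Let $\Sigma$ consist of the cone points and the fixed points of $\iota$. In genus at least two, $\iota$ is the hyperelliptic involution of every $A\cdot X$, so it commutes with all affine maps. On the torus we take $\iota=-\mathrm{id}$ and use only linear maps. In both cases the affine group is virtually free and the derivative has finite kernel. Thus there is a group $\Lambda$ of affine maps which commute with $\iota$ and fix $\Sigma$ pointwise, and which the derivative maps isomorphically onto a lattice. We use the same letter for $\gamma\in\Lambda$ and for its derivative.

Choose three distinct points $q_1,q_2,q_3$ in the image of $\Sigma$ in $X/\iota$, and let $X^*$ be the complement of their preimages in $X$. As $\iota$ has at least four fixed points, one of them lies in $X^*$. For $A\in\SL$ let
$$\xi_A:X^*\to C$$
be the restriction of the holomorphic quotient map $A\cdot X\to(A\cdot X)/\iota\cong\PP^1$, normalised so that $q_1,q_2,q_3$ go to $0,1,\infty$.

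\begin{lemma}\label{lem:xi}
The point $\xi_A(x)$ depends continuously on $([A],x)\in\HH\times X^*$ and holomorphically on $[A]$. For $\gamma\in\Lambda$ we have $\xi_{A\gamma}=\xi_A\circ\gamma$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the coordinate of $[A]$. The Beltrami differential $\kappa\,d\bar z/dz$ on $X$ is invariant under $\iota$, so it descends to the sphere. We have $\xi_A=h_\kappa\circ\xi_I$, where $h_\kappa$ is the solution of this Beltrami equation that fixes $0,1,\infty$. By the theorem of Ahlfors and Bers \cite{AB60}, $h_\kappa(z)$ is continuous in $(\kappa,z)$ and holomorphic in $\kappa$.

The map $\gamma$ is a translation from $A\gamma\cdot X$ to $A\cdot X$. Hence $\xi_A\circ\gamma$ is a holomorphic quotient map on $A\gamma\cdot X$, and it has the same normalisation as $\xi_{A\gamma}$.
\end{proof}

\section{A series of coverings.}

\subsection{Definition of the coverings.}

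For a connected covering $\rho:T\to C$ define
$$Y(T)=\{(x,s)\in X^*\times T\mid\xi_I(x)=\rho(s)\}.$$
The first projection $\pi:Y(T)\to X^*$ is a covering, and we pull back the translation structure by it. If $T\to B$ is normal with deck group $G$, then so is $Y(T)\to Y(B)$, with $G$ acting on the second coordinate.

\begin{remark}
Let $X$ be $X_n$ or the square torus, and let $e_1,e_2$ be two distinct edges of $X$. The involution reverses each of them. Let $q_i$ be the image of the midpoint of $e_i$, and let $q_3$ be the common image of the vertices. The two edges project to arcs from $q_1$ and $q_2$ to $q_3$.

Given $G=\langle\sigma_1,\sigma_2\rangle$, slit the sphere along these arcs and take one copy for each $g\in G$. Gluing copy $g$ to copy $g\sigma_i$ across the $i$th arc gives a normal covering $T$ of $C$, and we put $Y_G=Y(T)$. The involution exchanges the halves of $e_i$ and also its two sides. So crossing $e_i$ in a fixed direction leads from copy $g$ of $X$ to copy $g\sigma_i$ on one half, and to copy $g\sigma_i^{-1}$ on the other.

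If $\sigma_1,\sigma_2$ are involutions, both halves are glued alike. For the infinite dihedral group and the edges chosen in \cite{Fin10} we recover the surface $Y_{n,\infty}$ of that paper, with additional marked points.
\end{remark}

\subsection{The Veech group of the series.}

Since $\HH$ is contractible, the family $\xi_A\circ\pi$ has a unique continuous lift
$$F_A:Y(T)\to T,\qquad[A]\in\HH,$$
with $F_I(x,s)=s$. Each $F_A$ is holomorphic on $A\cdot Y(T)$. By Lemma~\ref{lem:xi}, the point $F_A(y)$ depends holomorphically on $[A]$ for each $y$. By uniqueness, $F_A$ commutes with the deck transformations of $T\to C$.

\begin{lemma}\label{lem:lift}
The action of $\Lambda$ lifts to an affine action on $Y(T)$ such that
$$F_{A\gamma}=F_A\circ\gamma\qquad\text{for all }A\in\SL,\ \gamma\in\Lambda.$$
This action commutes with the deck transformations of $T\to C$ and with the maps $Y(T)\to Y(B)$ for intermediate coverings $B$.
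\end{lemma}

\begin{proof}
For $y\in Y(T)$ put $\gamma y=(\gamma\pi(y),F_\gamma(y))$. This point lies in $Y(T)$, because $\rho(F_\gamma(y))=\xi_\gamma(\pi(y))=\xi_I(\gamma\pi(y))$. The families $F_{A\gamma}$ and $F_A\circ\gamma$ both lift $\xi_{A\gamma}\circ\pi$, and they agree for $A=I$. So they are equal.

It follows that $F_I(\gamma(\gamma'y))=F_{\gamma\gamma'}(y)$, so we have defined an action. It is affine because it lifts an affine action. The remaining claims are clear from the formula for $\gamma y$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The map $F_I:Y(T)\to T$ has degree two. It is ramified above every fixed point of $\iota$ in $X^*$, and there is such a point. Hence $Y(T)$ is connected.

By Lemma~\ref{lem:lift} the Veech group contains $\Lambda$. To see that it is discrete we argue as in \cite{Fin10}, Section~5. The surfaces $Y(T)$ and $X$ have the same set of saddle connection vectors. This set is discrete and spans $\R^2$ (see \cite{Vor96}), and the Veech group preserves it.
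\end{proof}

\section{Ergodic directions.}

Let $T\to B\to C$ and $G$ be as in Theorem 2, and give $T$ its hyperbolic metric. Put $Y=Y(T)$. Let $Z$ be the compact translation surface obtained by filling in the punctures of $Y(B)$.

\subsection{The Liouville case.}

\begin{ThmTwo}[part a]
If $T$ is Liouville, then the flow on $Y$ is ergodic in almost every direction.
\end{ThmTwo}

Let $M$ be the quotient of $\SL\times Z$ by the relations $(A\gamma,z)\sim(A,\gamma z)$ for $\gamma\in\Lambda$. Haar measure and area induce a probability measure $\mu$ on $M$. It is preserved by
$$\Phi(A,z)=(a_1A,z).$$
A function of $(A,y)\in\SL\times Y$ that is invariant under $G$ and takes equal values at $(A\gamma,y)$ and $(A,\gamma y)$ is a function on $M$. By Lemma~\ref{lem:lift} this applies to the functions $D_j$, $p_{k,j}$, $w$ and $v$ below.

Put
$$D_j(A,y)=\dist\bigl(F_A(y),F_{a_jA}(y)\bigr).$$
Apply Lemma~\ref{lem:speed} to the maps $[A]\mapsto F_A(y)$. Haar measure is invariant under rotations, so Fubini's theorem gives
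\begin{equation}\label{eq:speed}
D_j/j\to0\quad\mu\text{-almost everywhere.}
\end{equation}
This is the only use of the Liouville property. We deduce ergodicity in four steps.

\subsubsection*{Step 1: Rectangles and floors}

Discard the null set of $A$ for which $A\cdot Z$ has a horizontal or vertical saddle connection. For the remaining $A$, every infinite horizontal or vertical ray is dense in $A\cdot Z$ (see \cite{MT02}).

For $j\in\Z$ let $V_j$ be the union of all vertical segments of length $e^j$ in $A\cdot Z$ that go upwards from a singular point. Follow the horizontal flow from $V_j$ until its first return to $V_j$. Up to a null set, this divides $Z$ into open rectangles with vertical sides in $V_j$. The segments of $V_j$ are subdivided only at trajectories that run into a singular point or into an upper end point of $V_j$. So the number of rectangles is at most a constant $N$ that depends only on $Z$.

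We call the lifts of these rectangles to $Y$ the \textit{rectangles of level $j$}. Their horizontal cross sections are the \textit{floors of level $j$}. Let $R_j(y)$ and $J_j(y)$ be the rectangle and the floor that contain $y$. They have the following properties.
\begin{enumerate}[(i)]
\item $R_j$ and $J_j$ for the matrix $A$ equal $R_0$ and $J_0$ for the matrix $a_jA$.
\item $J_j(y)$ is the largest horizontal interval around $y$ that misses the preimage of $V_j$. Hence the floors of levels $1,2,\dots$ form finite partitions of almost every floor of level $0$. Each refines the preceding one, and their mesh tends to $0$.
\end{enumerate}

Let $P_J$ be normalised length on a floor $J$. The measures $P_J$ are the conditional measures of area on the floors of a given level. For $0\le k\le j$ define
$$p_{k,j}(A,y)=P_{J_k(y)}\{y'\mid R_j(y')=R_j(y)\},\qquad h_j=\int_M-\log p_{0,j}\,d\mu.$$
By (i) we have $p_{k,j}=p_{0,j-k}\circ\Phi^k$.

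\subsubsection*{Step 2: $h_j$ is finite and $h_j/j\to0$}

Let $w(A,y)$ be the length of $J_0(y)$ in $A\cdot Y$. Then $J_j(y)$ has length $e^{-j}\,w\circ\Phi^j$. Therefore the function $\psi=1+\log w-\log w\circ\Phi$ is non-negative. Since $J_j(y)\subset R_j(y)$,
$$0\le-\log p_{0,j}\le\sum_{i=0}^{j-1}\psi\circ\Phi^i.$$
Let $\ell_K$ be $\log w$ truncated to $[-K,K]$. Then $1+\ell_K-\ell_K\circ\Phi$ is non-negative and has integral $1$. By Fatou's lemma $\psi$ is integrable. Thus $h_j$ is finite, and the functions $-\frac1j\log p_{0,j}$ are uniformly integrable. It remains to show that they tend to $0$ in measure.

Fix a point $o\in T$ and a Borel fundamental domain $\mathcal D$ for $G$ on $T$. If $R$ is a rectangle of level $j$ with centre $c$, put $o(R)=g\cdot o$, where $g\in G$ is determined by $F_{a_jA}(c)\in g\mathcal D$. This assignment is $G$-equivariant. The group $G$ acts freely on $T$ and has at most $N$ orbits of rectangles of level $j$. So at most $N$ rectangles of level $j$ have the same point $o(R)$.

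The function $v(A,y)=\dist(F_A(y),o(R_0(y)))$ is finite almost everywhere, and
$$\dist\bigl(o(R_0(y)),o(R_j(y))\bigr)\le v+D_j+v\circ\Phi^j.$$
Fix $\varepsilon>0$. By (\ref{eq:speed}) and the invariance of $\mu$, the right hand side is at most $\varepsilon j$ outside a set whose measure tends to $0$.

A ball of radius $r$ in $T$ has area at most $\pi e^r$. The points of $G\cdot o$ are centres of disjoint discs of a fixed area. So at most $K_0e^{\varepsilon j}$ of them lie within distance $\varepsilon j$ of any given one, with $K_0$ independent of $j$.

On a floor $J$ of level $0$ the rectangle $R_0(y)$ is constant. Hence, outside the small set, $R_j(y)$ belongs to a collection of at most $NK_0e^{\varepsilon j}$ rectangles that depends only on $A$ and $J$. Those rectangles in the collection that have $P_J$-measure less than $e^{-2\varepsilon j}$ together have $P_J$-measure at most $NK_0e^{-\varepsilon j}$. We conclude that
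$$\mu\{-\log p_{0,j}>2\varepsilon j\}\to0,$$
as required.

\subsubsection*{Step 3: Asymptotic independence}

Regard $J_k$ and $R_j$ as random variables on the probability space $(J,P_J)$, where $J=J_0(y)$. For $0\le k\le j$ their mutual information is
$$\mathcal I_J(J_k;R_j)=\int_J(\log p_{k,j}-\log p_{0,j})\,dP_J.$$
Integrating over $M$ and using $p_{k,j}=p_{0,j-k}\circ\Phi^k$, we obtain
$$0\le\int_M\mathcal I_{J_0(y)}(J_k;R_j)\,d\mu=h_j-h_{j-k}.$$
By Step 2, $\liminf_{j\to\infty}(h_j-h_{j-k})=0$ for every $k$. Fatou's lemma now shows that for almost every $A$ and almost every floor $J$ of level $0$
\begin{equation}\label{eq:indep}
\liminf_{j\to\infty}\mathcal I_J(J_k;R_j)=0\qquad\text{for all }k\ge0.
\end{equation}
Here the null set of $A$ does not depend on the sheet, because the mutual information is invariant under $G$.

\subsubsection*{Step 4: Invariant functions are constant}

Let $A$ be a matrix for which (\ref{eq:indep}) holds on almost every floor. Let $f:Y\to[-1,1]$ be measurable and invariant under the vertical flow of $A\cdot Y$.

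On each rectangle, $f$ agrees almost everywhere with a function of the horizontal coordinate. So for almost every $y$ and all $j\geq 0$, the mean $f_j(y)$ of $f$ over $J_j(y)$ equals its mean over $R_j(y)$. On almost every floor $J$ of level $0$, the variable $f_j$ is therefore a function of $R_j$. By (ii) the sequence $f_j$ is a martingale on $J$ that converges to $f$. For $j\ge k$, inequality (\ref{eq:pinsker}) gives
$$\mathrm{Var}(f_k)=\mathrm{Cov}(f_k,f_j)\le\sqrt{2\,\mathcal I_J(J_k;R_j)}.$$
By (\ref{eq:indep}) every $f_k$ is constant on $J$. Hence $f$ is constant almost everywhere on $J$.

For almost every $A$ this argument applies to all the matrices $a_{-m}A$, $m\ge0$, and these have the same vertical trajectories as $A$. So $f$ is essentially constant on almost every floor of level $-m$, for every $m$.

The sets $V_{-m}$ shrink to the singular points. Thus every regular point of $Y$ has a square neighbourhood that misses the preimage of $V_{-m}$ for some $m$. On this square $f$ is essentially constant along almost every horizontal segment and along almost every vertical segment. So it is essentially constant on the square. The set of regular points is connected by Theorem 1, and therefore $f$ is constant almost everywhere.\\

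This proves Theorem 2 a). \qed

\subsection{The non-Liouville case.}

\begin{ThmTwo}[part b]
If $T$ is not Liouville, then the flow on $Y$ is non-ergodic in almost every direction.
\end{ThmTwo}

\begin{proof}
Let $u:T\to[-1,1]$ be harmonic and not constant. For each $y\in Y$ the function $U_y([A])=u(F_A(y))$ is bounded and harmonic on $\HH$. If $\zeta\in\partial\HH$ is the end point of the ray $[a_tr_\theta]$, put
$$f_\zeta(y)=\limsup_{j\to\infty}u\bigl(F_{a_jr_\theta}(y)\bigr).$$
By Fatou's theorem, $f_\zeta(y)$ is the non-tangential limit of $U_y$ at $\zeta$ for almost every $(\zeta,y)$.

We first show that $f_\zeta$ is invariant under the vertical flow of $r_\theta\cdot Y$. In $a_jr_\theta\cdot Z$, the points within distance $e^{-j/2}$ of a singular point have area $O(e^{-j})$. By the Borel--Cantelli lemma, for almost every $y$ and all large $j$ there is an immersed flat disc of radius $e^{-j/2}$ around $y$ in $a_jr_\theta\cdot Y$. The function $u\circ F_{a_jr_\theta}$ is harmonic on this disc and bounded by $1$. So its gradient is $O(e^{j/2})$ on the disc of half the radius.

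Let $y'$ be the image of $y$ under the vertical flow of $r_\theta\cdot Y$ at time $s$. In $a_jr_\theta\cdot Y$ the segment from $y$ to $y'$ has length $|s|e^{-j}$. Hence the values of $u\circ F_{a_jr_\theta}$ at $y$ and $y'$ differ by $O(|s|e^{-j/2})$. It follows that $f_\zeta(y')=f_\zeta(y)$.

Now let $E$ be the set of $\zeta$ for which $f_\zeta$ is constant almost everywhere. It is enough to show that $E$ is a null set. By Lemma~\ref{lem:lift} we have $U_{\gamma y}([A])=U_y([A\gamma])$. So $E$ is invariant under $\Lambda$ up to null sets. A lattice acts ergodically on $\partial\HH$, hence $E$ has measure zero or full measure.

Suppose that it has full measure. Then for almost every pair $y,y'$ the bounded harmonic functions $U_y$ and $U_{y'}$ have the same boundary values almost everywhere, so they coincide. Evaluating at $[I]$ and using continuity, we find that $u\circ F_I$ is constant. But $F_I$ is onto $T$, and $u$ is not constant. This contradiction completes the proof.
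\end{proof}

\subsection{The deck groups.}

We use three known results on normal coverings of Riemannian manifolds. A nilpotent covering of a recurrent manifold is Liouville \cite{LS84}. A $\Z^d$-covering of a closed manifold is recurrent if and only if $d\le2$ \cite{LS84}. A covering of a closed manifold is Liouville if its deck group is polycyclic or has subexponential growth \cite{Kai86}.

\begin{proof}[Proof of the Corollary]
The surface $C$ is recurrent. So its nilpotent coverings are Liouville, and a) follows from Theorem 2 with $B=C$.

For b), let $G$ be generated by $g\ge2$ elements. Let $\bar B$ be the closed Riemann surface $y^2=x^{2g+1}-1$, which has genus $g$. The function $x^{2g+1}$ on $\bar B$ is ramified only over $0,1,\infty$. Let $B\subset\bar B$ be the preimage of $C$.

The group $\pi_1(\bar B)$ maps onto a free group of rank $g$, and hence onto $G$. Let $\bar T\to\bar B$ be the corresponding covering, and let $T$ be the part of $\bar T$ above $B$. Bounded harmonic functions extend across isolated points. So $T$ is Liouville if and only if $\bar T$ is.

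If $G$ has subexponential growth or is polycyclic, then $\bar T$ is Liouville by \cite{Kai86}. In the remaining case $\bar T$ is a nilpotent covering of a $\Z$- or $\Z^2$-covering of $\bar B$, which is recurrent. So $\bar T$ is again Liouville. Theorems 1 and 2 now apply to $Y(T)\to Y(B)$.
\end{proof}

\begin{remark}\label{rem:lamp}
Both cases of Theorem 2 occur for amenable groups. Take the lamplighter group $G=(\Z/2)\wr\Z^d$ and construct $\bar T$ as above. For $d\le2$ the surface $Y(T)$ is ergodic in almost every direction, by the Corollary.

For $d\ge3$ it is non-ergodic in almost every direction, by the following argument from \cite{KV83}. Tile $\bar T$ by translates of a fundamental polygon, so that each point has a configuration of lamps. Along a Brownian path, the lamp at the origin changes only while the projection of the path to the $\Z^d$-covering lies in a fixed compact set. That covering is transient, so the state of this lamp is eventually constant. The probability that it is eventually on is a bounded harmonic function of the starting point. There are starting points from which the compact set is reached with arbitrarily small probability, and the lamp may be on or off at such a point. So this function is not constant, and $\bar T$ is not Liouville.
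\end{remark}

\end{document}
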